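# The running minimum and the Markov type of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z=(Z_t)_{t\ge0}$ be a stationary reversible Markov chain on a finite set, and let $f$ map this set into a tree $(T,d)$ with arbitrary edge lengths. We prove that
$$\mathsf E\,d(f(Z_0),f(Z_t))^2\le 8\,t\,\mathsf E\,d(f(Z_0),f(Z_1))^2$$
for all $t\ge1$, and that $8$ cannot be lowered even for the $3$-regular tree. The best Markov type $2$ constant of trees is therefore $2\sqrt2$. This settles a problem of Naor, Peres, Schramm and Sheffield, who placed the constant between $\sqrt3$ and $8$. The proof rests on a sharp inequality for the running minimum of a reversible chain. We also show that $2\sqrt2$ is the best constant for extending Lipschitz maps from subsets of trees into Hilbert space, and we find the exact constant for trees of each finite depth.

*Key words:* Markov type, tree, reversible Markov chain, running minimum, minimal solution, Lipschitz extension.

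## 1. Introduction

A stationary reversible Markov chain in Hilbert space cannot spread faster than diffusively: its mean square displacement in $t$ steps is at most $t$ times that in one step. A metric space in which this holds up to a factor $M^2$ is said to have *Markov type 2*, and the least such $M$ is its *Markov type 2 constant*. The notion was introduced by Ball [1] to extend Lipschitz maps, and it has become a standard invariant of metric geometry (see [9]). Naor, Peres, Schramm and Sheffield [10] proved that all trees have Markov type 2. They obtained the constant $30$, stated that a more careful analysis gives $8$, and showed that the constant of the $3$-regular tree is at least $\sqrt3$. The exact value was left open (see [10], Sections 5 and 8). To our knowledge these bounds have not been improved.

The main purpose of this paper is to show that the exact value is $2\sqrt2$. The number $\sqrt3$ is what ordinary diffusive motion of the distance to the root produces, because Pitman's theorem [12] then leads to the radial part of three-dimensional Brownian motion. The extremal chains behave differently. They rest at the leaves almost all of the time and make rare excursions towards the root. Our upper bound also gives the best leading constant for Gromov hyperbolic spaces and a sharp maximal inequality for reversible chains. The same examples yield the best constant, for Hilbert space targets, in Matoušek's extension theorem for trees [7].

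The upper bound in [10] comes from Doob's inequality and a forward and backward martingale decomposition in the manner of [6]. Our argument instead has parallels with the method by which Glover, Hulley and Peskir [4] predict the time of the ultimate minimum of a transient diffusion. They project the future minimum onto the present through the probability of falling below a given level. The resulting equations, with normal reflection at the running minimum, are solved by means of the Green function. The correct solution is then selected by minimality, which extends the maximality principle of [11]. No stopping time is optimized here, but Sections 2 and 3 involve a similar projection and similar equations. In Section 5 the best constant is selected, as their boundary is, by requiring a solution to stay above a barrier.

Two ingredients are borrowed. Subdividing the edges of a network is a discrete form of the cable systems of Varopoulos [13]. Applying the Cauchy–Schwarz inequality to a sum of potentials is familiar from proofs of Maz'ya's capacitary inequality (see [8] and [3]). The new step is to replace equilibrium potentials by the potentials of *finite-horizon* hitting probabilities. On the subdivided network these are bounded by the horizon $t$, and this gives the exact constant at every fixed time, with no error terms from the jumps of the chain.

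## 2. Markov type problem

**1.** Let $Z=(Z_t)_{t\ge0}$ be a Markov chain on a finite set $\Omega$ with transition matrix $P$, reversible with respect to a probability measure $\pi$. We write $\mathsf E$ for expectation when $Z_0$ has law $\pi$, and $\mathsf P_z,\mathsf E_z$ when $Z_0=z$. We put $\langle\varphi,\psi\rangle=\sum_{z\in\Omega}\pi(z)\varphi(z)\psi(z)$. For a metric space $(X,d)$, the constant $M_2(X)$ is the least $M$ such that
$$\mathsf E\,d(f(Z_0),f(Z_t))^2\le M^2\,t\,\mathsf E\,d(f(Z_0),f(Z_1))^2\tag{2.1}$$
for all such chains, all maps $f:\Omega\to X$ and all integers $t\ge1$. It is known that $M_2(\ell_2)=1$ (see [1]). A *tree* will mean the vertex set of a graph-theoretic tree with positive edge lengths, equipped with the path metric. The problem is to compute $\sup_T M_2(T)$ over all trees $T$.

**2.** Fix $o\in X$ and set $(x|y)=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. The space $X$ is *$\delta$-hyperbolic* if
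$$(x|y)\ge\min\{(x|z),(z|y)\}-\delta\tag{2.2}$$
for all $x,y,z,o\in X$. In a tree rooted at $o$, the number $(x|y)$ is the distance from $o$ to the last common ancestor of $x$ and $y$, so that (2.2) holds with $\delta=0$. The same is true of $\mathbb R$-trees.

Given $f:\Omega\to X$, let $h(z)=d(o,f(z))$ and $m(z,z')=(f(z)|f(z'))$. Then
$$m(z,z')=m(z',z)\le\min\{h(z),h(z')\}.\tag{2.3}$$
Define the *step length* and the *running minimum* by
$$\ell(z,z')=h(z)+h(z')-2m(z,z'),\qquad I_0=h(Z_0),\qquad I_t=\min_{1\le s\le t}m(Z_{s-1},Z_s).\tag{2.4}$$
Note that $\ell(z,z')=d(f(z),f(z'))$. The following lemma reduces the problem to the study of $I$. It is standard, and the same reduction is made in [10], Section 5.

**Lemma 1.** *If $X$ is $\delta$-hyperbolic, then for $t\ge1$ we have*
$$d(f(Z_0),f(Z_t))\le\big(h(Z_0)-I_t\big)+\big(h(Z_t)-I_t\big)+2\delta\lceil\log_2t\rceil .\tag{2.5}$$

*Proof.* Splitting a sequence in two and using (2.2), we find by induction on $k$ that $(x_0|x_t)\ge\min_{1\le s\le t}(x_{s-1}|x_s)-k\delta$ whenever $t\le2^k$. Take $x_s=f(Z_s)$ and use $d(x_0,x_t)=d(o,x_0)+d(o,x_t)-2(x_0|x_t)$. $\square$

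**3.** From here to the end of Section 3, $h$ and $m$ are arbitrary real functions satisfying (2.3), and $\ell$ and $I$ are given by (2.4). We fix $t\ge1$ and set
$$A=h(Z_0)-I_t\ge0 .$$
We wish to compare $\mathsf EA^2$ with $\mathsf E\,\ell(Z_0,Z_1)^2$.

Both quantities are averages over the communicating classes of $Z$, so we may assume that $Z$ is irreducible and $\pi>0$. We may also assume that $h$ and $m$ are integer valued. Indeed, $\lfloor jh\rfloor$ and $\lfloor jm\rfloor$ again satisfy (2.3), and the two quantities formed from them, divided by $j^2$, converge to the original ones as $j\to\infty$.

**4.** The variable $A$ depends on the future of the chain. As in [4], Lemma 2, we project it onto the present state one level at a time. For $b\in\mathbb Z$ and $z\in\Omega$ put
$$g_b(z)=(h(z)-b)^+,\qquad u_b(z)=1_{\{h(z)>b\}}\,\mathsf P_z(I_t\le b),\qquad v_b(z)=\sum_{s=0}^{t-1}\mathsf P_z(I_s>b).$$
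Only finitely many of the functions $u_b$ are nonzero.

**Lemma 2.** *We have*
$$\mathsf EA^2=\sum_b\langle u_b,2g_b-1\rangle .\tag{2.6}$$
*Moreover, $0\le v_b\le t$, the function $v_b$ vanishes where $h\le b$, and*
$$v_b(z)-\sum_{z'}P(z,z')\,1_{\{m(z,z')>b\}}\,v_b(z')=u_b(z)\qquad\text{if }h(z)>b.\tag{2.7}$$

*Proof.* The sum of the first $A$ odd numbers is $A^2$, so that
$$A^2=\sum_b\big(2g_b(Z_0)-1\big)\,1_{\{I_t\le b<h(Z_0)\}}.$$
Conditioning on $Z_0$ gives (2.6). The bounds on $v_b$ are clear, and $v_b(z)=0$ for $h(z)\le b$ because $I_s\le h(Z_0)$. By (2.3) and the Markov property,
$$\mathsf P_z(I_{s+1}>b)=\sum_{z'}P(z,z')\,1_{\{m(z,z')>b\}}\,\mathsf P_{z'}(I_s>b)$$
for $s\ge0$. The left-hand side of (2.7) therefore telescopes to $1-\mathsf P_z(I_t>b)$. $\square$

## 3. Running minimum problem

This section is devoted to the following inequality, from which the upper bound for $M_2(T)$ will follow at once.

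**Theorem 3.** *For every stationary reversible chain on a finite set, all real $h$ and $m$ satisfying (2.3), and every $t\ge1$, we have*
$$\mathsf E\big(h(Z_0)-I_t\big)^2\le2\,t\,\mathsf E\,\ell(Z_0,Z_1)^2 .\tag{3.1}$$

*Proof.* We make the reductions of Section 2, paragraph 3.

**1.** *The subdivided network.* We first arrange that no level can be jumped over. For each ordered pair $e=(z,z')$ with $c(e):=\pi(z)P(z,z')>0$, put $n_e=\max\{\ell(e),1\}$. Join $z$ to $z'$ by a path
$$z=x^e_0,\ x^e_1,\ \dots,\ x^e_{n_e}=z'$$
whose interior vertices are new, and give each of its $n_e$ links the conductance $c(e)n_e/2$. If $\ell(e)\ge1$, extend $h$ to the path by
$$h(x^e_k)=m(e)+\big|k-(h(z)-m(e))\big| .$$
Thus $h$ descends in unit steps from $h(z)$ to $m(e)$ and then ascends to $h(z')$. If $\ell(e)=0$, the path is a single link and $h(z)=h(z')=m(e)$.

Let $\Omega^*\supseteq\Omega$ be the vertex set of the resulting finite connected network. For functions on $\Omega^*$ define
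$$\mathcal E(\varphi,\psi)=\frac12\sum_e c(e)\,n_e\sum_{k=1}^{n_e}\big(\varphi(x^e_k)-\varphi(x^e_{k-1})\big)\big(\psi(x^e_k)-\psi(x^e_{k-1})\big)$$
and $\mathbb L\varphi(x)=-\mathcal E(\varphi,1_{\{x\}})$. In other words, $\mathbb L\varphi(x)$ is the sum, over the links from $x$ to its neighbours $y$, of the conductance times $\varphi(y)-\varphi(x)$. The form $\mathcal E$ is symmetric and nonnegative, and
$$\mathcal E(h,h)=\tfrac12\,\mathsf E\,\ell(Z_0,Z_1)^2 .\tag{3.2}$$
We extend $g_b$ to $\Omega^*$ as $(h-b)^+$. The bracket $\langle\cdot,\cdot\rangle$ still denotes a sum over $\Omega$ only.

**2.** *The minimal solution.* Put $D_b=\{x\in\Omega^*:h(x)>b\}$. Let $\mu_b=\pi u_b$ on $\Omega$ and $\mu_b=0$ at the new vertices. If $b<\min_{\Omega^*}h$, then $u_b=0$ and we set $w_b=0$.

For all other $b$ the set $D_b$ is a proper subset of $\Omega^*$, and the minimum principle applies: if $\varphi=0$ off $D_b$ and $\mathbb L\varphi\le0$ on $D_b$, then $\varphi\ge0$. (A negative minimum would spread from neighbour to neighbour until it left $D_b$.) It follows that the linear system
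$$\mathbb Lw_b=-\mu_b\ \text{ on }D_b,\qquad w_b=0\ \text{ off }D_b\tag{3.3}$$
has a unique solution and that $w_b\ge0$. It also follows that $w_b$ is minimal among the functions $\varphi$ which vanish off $D_b$ and satisfy $\mathbb L\varphi\le-\mu_b$ on $D_b$. For every $b$ we have
$$\mathcal E(w_b,\varphi)=\langle u_b,\varphi\rangle\qquad\text{whenever }\varphi=0\text{ off }D_b .\tag{3.4}$$

**3.** *A bound by the horizon.* We claim that
$$0\le w_b\le t .\tag{3.5}$$
To prove this, extend $v_b$ from $\Omega$ to the path of each pair $e=(z,z')$ as follows.

- If $m(e)>b$, interpolate linearly in $k$ between $v_b(z)$ and $v_b(z')$.
- If $m(e)\le b$, the vertices of the path that lie in $D_b$ form at most two segments, one at each end. On the segment at $z$ put $v_b(x)=v_b(z)(h(x)-b)/(h(z)-b)$, and do likewise at $z'$. Put $v_b=0$ on the rest of the path.

Then $0\le v_b\le t$ on $\Omega^*$ and $v_b=0$ off $D_b$. By linearity, $\mathbb Lv_b=0$ at each new vertex in $D_b$.

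Now let $z\in\Omega\cap D_b$. By reversibility $c(z,z')=c(z',z)$, so the paths of $(z,z')$ and $(z',z)$ contribute equally to $\mathbb Lv_b(z)$. (For $z'=z$ these are the two ends of one path.) If $m(z,z')>b$, their total contribution is $c(z,z')\big(v_b(z')-v_b(z)\big)$. If $m(z,z')\le b$, it is
$$-c(z,z')\,\frac{\ell(z,z')}{h(z)-b}\,v_b(z)\le-c(z,z')\,v_b(z),$$
because $\ell(z,z')\ge h(z)-m(z,z')\ge h(z)-b$. Summing over $z'$ and using (2.7), we get $\mathbb Lv_b(z)\le-\mu_b(z)$. The minimality of $w_b$ gives $w_b\le v_b$, and (3.5) follows.

**4.** *Normal reflection.* Consider the function $V(i,x)=\sum_{b<i}w_b(x)$. By (3.3) it satisfies
$$\mathbb LV(i,\cdot)=-\sum_{b<i}\mu_b\ \text{ on }\{h\ge i\},\qquad V(i+1,x)=V(i,x)\ \text{ if }h(x)\le i .$$
These are discrete counterparts of the equation and the normal reflection condition (3.8)–(3.9) in [4]. Our test function is the restriction of $V$ to the diagonal,
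$$W(x)=V(h(x),x)=\sum_bw_b(x).$$

Along each link $h$ changes by at most one. Hence either $h\ge b$ at both ends, in which case $h-g_b$ is constant on the link, or $h\le b$ at both ends, in which case $w_b$ vanishes on it. This shows that $\mathcal E(w_b,h)=\mathcal E(w_b,g_b)$. By (3.4) and (2.6) we obtain
$$\mathcal E(W,h)=\sum_b\langle u_b,g_b\rangle\ge\tfrac12\,\mathsf EA^2 .\tag{3.6}$$

**5.** *The energy of $W$.* If $a\ge b$, then $w_a$ vanishes off $D_b$. Expanding $\mathcal E(W,W)$ and applying (3.4) at the lower of the two levels in each term, we find that
$$\mathcal E(W,W)=\sum_b\Big\langle u_b,\ w_b+2\sum_{a>b}w_a\Big\rangle .$$
If $u_b(z)>0$, then $h(z)>b$, and $w_a(z)$ can be nonzero for at most $g_b(z)-1$ levels $a>b$. Hence (3.5) and (2.6) give
$$\mathcal E(W,W)\le t\sum_b\langle u_b,2g_b-1\rangle=t\,\mathsf EA^2 .\tag{3.7}$$
Combining (3.2), (3.6) and (3.7) with the Cauchy–Schwarz inequality for $\mathcal E$, we conclude that
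$$\tfrac14(\mathsf EA^2)^2\le\mathcal E(W,W)\,\mathcal E(h,h)\le\tfrac t2\,\mathsf EA^2\;\mathsf E\,\ell(Z_0,Z_1)^2 .$$
This is (3.1). $\square$

## 4. The best constant

We now solve the Markov type problem (Theorem 5) and derive its consequences for the $3$-regular tree (Corollary 6) and for real-valued functions (Corollary 7). For the lower bound we need to pass from fixed times to excursions. The following lemma, which is close in spirit to the arguments of [1], does this.

**Lemma 4.** *Let $Z$ be irreducible, let $S\subseteq\Omega$ be nonempty, and put $\sigma=\min\{s\ge1:Z_s\in S\}$. Then for every $f:\Omega\to X$ we have*
$$\mathsf E\big[d(f(Z_0),f(Z_\sigma))^2;\,Z_0\in S\big]\le M_2(X)^2\,\mathsf E\,d(f(Z_0),f(Z_1))^2 .\tag{4.1}$$

*Proof.* For $0<\varepsilon<1$ define a slowed chain as follows. At a state in $S$ it waits with probability $1-\varepsilon$, and it makes a step according to $P$ with probability $\varepsilon$. Outside $S$ it moves according to $P$. This chain is reversible for the measure $\pi^\varepsilon$ equal to $\pi/\varepsilon$ on $S$ and to $\pi$ elsewhere, and $\pi^\varepsilon(z)P^\varepsilon(z,z')=\pi(z)P(z,z')$ for $z\ne z'$.

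Inequality (2.1) is homogeneous in the stationary measure, so we may use $\pi^\varepsilon$ without normalizing it. With $M=M_2(X)$, its right-hand side is then $t$ times the right-hand side of (4.1).

Fix $j<t$ and $0\le k<t-j$. Consider the event that the slowed chain, started in $S$, waits $k$ times, makes a $P$-step, is back in $S$ after at most $j$ steps in all, and then waits until time $t$. These events are disjoint for different $k$. On each of them, the decisions to wait or to step contribute a factor of at least $\varepsilon(1-\varepsilon)^t$. The left-hand side of (2.1) is therefore at least
$$(t-j)(1-\varepsilon)^t\;\mathsf E\big[d(f(Z_0),f(Z_\sigma))^2;\,Z_0\in S,\ \sigma\le j\big].$$
Divide by $t$, and let first $\varepsilon\downarrow0$, then $t\to\infty$, and finally $j\to\infty$. $\square$

**Theorem 5.** *If $X$ is $\delta$-hyperbolic, then for every stationary reversible chain on a finite set $\Omega$, every $f:\Omega\to X$ and every $t\ge1$ we have*
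$$\big(\mathsf E\,d(f(Z_0),f(Z_t))^2\big)^{1/2}\le2\sqrt{2t}\,\big(\mathsf E\,d(f(Z_0),f(Z_1))^2\big)^{1/2}+2\delta\lceil\log_2t\rceil .\tag{4.2}$$
*Moreover,*
$$\sup_TM_2(T)=2\sqrt2,\tag{4.3}$$
*where the supremum is taken over all trees, or over all finite trees.*

*Proof.* **1.** *Upper bound.* The path $(Z_0,\dots,Z_t)$ has the same law as its reversal, and $I_t$ is unchanged by reversal. Hence $h(Z_t)-I_t$ has the same law as $h(Z_0)-I_t$. Taking $L^2$ norms in (2.5) and applying Theorem 3 gives (4.2). For $\delta=0$ this shows that $M_2(T)\le2\sqrt2$.

**2.** *A family of trees.* Fix integers $n\ge1$ and $B\ge2$, numbers $0=y_0<y_1<\dots<y_n$, and numbers $r_1,\dots,r_n>0$. Put $R_k=r_1+\dots+r_k$. Let $T_{n,B}$ be the tree with root at level $n$ in which every vertex at level $k\ge1$ has $B$ children at level $k-1$, joined to it by edges of length $y_k-y_{k-1}$. Let $S$ be the set of leaves, which form level $0$.

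Share the conductance $1/r_k$ equally among all edges between levels $k-1$ and $k$. Let $Z$ be the corresponding reversible random walk on $T_{n,B}$, and let $f$ be the identity. With $\Sigma=2\sum_k1/r_k$ we have
$$\pi(S)=\frac1{r_1\Sigma},\qquad\mathsf E\,d(Z_0,Z_1)^2=\frac2\Sigma\sum_{k=1}^n\frac{(y_k-y_{k-1})^2}{r_k}.\tag{4.4}$$

**3.** *The law of the extreme level.* The level of $Z$ is a birth and death chain with scale function $R$. Let $K$ be the highest level reached before $\sigma$. For $z\in S$ we then have
$$\mathsf P_z(K\ge k)=\frac{R_1}{R_k}\qquad(1\le k\le n).\tag{4.5}$$
This is the discrete form of the law of the ultimate minimum in [4], (2.19).

Given the sequence of levels, the children chosen at the downward steps are independent and uniform. At its last visit to level $K$ before $\sigma$, the walk is at the ancestor of $Z_0$ on that level. It then steps to a uniformly chosen child and remains in the subtree of that child until time $\sigma$. With conditional probability $1-1/B$ this subtree does not contain $Z_0$, and then $d(Z_0,Z_\sigma)=2y_K$. By (4.4) and (4.5) it follows that
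$$\frac{\mathsf E[d(Z_0,Z_\sigma)^2;\,Z_0\in S]}{\mathsf E\,d(Z_0,Z_1)^2}\ge2\Big(1-\frac1B\Big)Q,\qquad Q:=\frac{\sum_{k=1}^n(y_k^2-y_{k-1}^2)/R_k}{\sum_{k=1}^n(y_k-y_{k-1})^2/r_k}.\tag{4.6}$$
Lemma 4 now gives $M_2(T_{n,B})^2\ge2(1-1/B)Q$.

**4.** *The critical edge lengths.* Take $r_k=1$ and $y_k=\sqrt k$, the usual choice in showing that Hardy's inequality is sharp. The numerator of $Q$ equals $H_n=\sum_{k=1}^n1/k$. Since $(\sqrt k-\sqrt{k-1})^2\le1/(4(k-1))$ for $k\ge2$, the denominator is at most $1+H_n/4$. Hence
$$M_2(T_{n,B})^2\ge8\Big(1-\frac1B\Big)\frac{H_n}{H_n+4}.$$
Letting $B\to\infty$ and $n\to\infty$ proves (4.3). $\square$

The examples can be read in terms of the Bessel processes of [4]. Take $r_k=1$ and $y_k=k^{1/(\nu-2)}$ with $2<\nu\le4$. By (4.5), $y_K$ is a discretization of the reciprocal of the ultimate minimum of a $\nu$-dimensional Bessel process started at $1$. Comparing the terms of the two divergent sums in (4.6), we see that $2Q\to4(\nu-2)$ as $n\to\infty$. Dimension three, which corresponds to unit edge lengths, gives $4$ and already exceeds the earlier lower bound $3$ for $M_2^2$. The sharp value $8$ comes from dimension four.

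**Corollary 6.** *The infinite $3$-regular tree with unit edge lengths has Markov type $2$ constant $2\sqrt2$. The same holds for every tree that contains it isometrically.*

*Proof.* Take $B=2^j$ and a large $\lambda>0$. At each vertex of level $k\ge1$ in $T_{n,B}$, replace the $B$ edges leading to its children by a binary tree of depth $j$ followed by $B$ paths of $\lfloor\lambda(y_k-y_{k-1})\rfloor$ unit edges. The result is a subtree of the $3$-regular tree. Distances between the original vertices become $\lambda d+O(1)$ as $\lambda\to\infty$. Since (2.1) is invariant under scaling of the metric, the constant of the $3$-regular tree is at least $M_2(T_{n,B})$. The claim follows from Theorem 5 and its proof. $\square$

**Corollary 7 (The maximal inequality).** *For every stationary reversible chain on a finite set $\Omega$, every $h:\Omega\to\mathbb R$ and every $t\ge1$ we have*
$$\mathsf E\Big(\max_{0\le s\le t}h(Z_s)-h(Z_0)\Big)^2\le2\,t\,\mathsf E\big(h(Z_1)-h(Z_0)\big)^2 ,\tag{4.7}$$
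*and the constant $2$ is best possible.*

*Proof.* Apply Theorem 3 to $-h$ with $m(z,z')=\min\{-h(z),-h(z')\}$. To prove sharpness, suppose that (4.7) holds with $\kappa$ in place of $2$. The slowed walks on $T_{n,B}$ either stay put or cross one edge. For them $I_t$ is the running minimum of the distance to the root, and step 1 above gives (2.1) with $M^2=4\kappa$. The lower bound in Theorem 5 used (2.1) for these chains only. Hence $4\kappa\ge8$. $\square$

Applying (4.7) to both $h$ and $-h$ replaces the constant $100$ in the two-sided maximal inequality of [10], Lemma 5.1, by $4$.

## 5. Applications in Lipschitz extension

In this section we show that the examples of Section 4 are also extremal for Lipschitz extension. We begin by describing the problem and the two tools needed to solve it.

**1.** *The extension constant.* For a tree $T$, let $e(T)$ be the least $\Lambda$ such that every $1$-Lipschitz map from a subset of $T$ into $\ell_2$ has a $\Lambda$-Lipschitz extension to $T$. That $\sup_Te(T)$ is finite follows from [7], and also from [1] and [10]. Let $e_n$ be the supremum of $e(T)$ over finite rooted trees in which every vertex is at most $n$ edges from the root. Degrees and edge lengths are unrestricted.

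**2.** *Intersecting balls.* We use the criterion that underlies Kirszbraun's theorem [5]. Finitely many closed balls in Hilbert space, with centres $p_i$ and radii $\rho_i\ge0$, have a common point if
$$\tfrac12\sum_{i,j}\lambda_i\lambda_j\|p_i-p_j\|^2\le\sum_i\lambda_i\rho_i^2\tag{5.1}$$
for every probability vector $(\lambda_i)$. To see this, apply the minimax theorem to $\sum_i\lambda_i(\|x-p_i\|^2-\rho_i^2)$ with $x$ in the convex hull of the centres. For fixed $(\lambda_i)$ the minimum over $x$ is attained at the barycentre, where it equals the left-hand side of (5.1) minus the right-hand side.

**3.** *A nonlinear recursion.* For $C\ge1$ define
$$\gamma_1=C,\qquad\gamma_{k+1}=\frac{C}{1+\big(\sqrt C-\sqrt{\gamma_k-1}\big)^2},\tag{5.2}$$
continuing for as long as $\gamma_k\ge1$. Note that $\gamma_k\le C$. This recursion takes the place of the differential equation for the boundary in [4], with the level $1$ as the barrier. Recursions play a similar part in Doob's inequality for martingales of fixed length [2].

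**Theorem 8.** *We have $e_n=\sqrt{2C_n}$, where $C_n$ is the minimal $C\ge1$ for which the solution to (5.2) satisfies $\gamma_1,\dots,\gamma_n\ge1$. In particular,*
$$e_1=\sqrt2,\qquad e_2=\sqrt{8/3},\qquad e_3=\sqrt{25/8}.$$
*Moreover, $\sup_Te(T)=2\sqrt2$, where the supremum is taken over all trees.*

*Proof.* **1.** *Construction of the extension.* Suppose that $\gamma_1,\dots,\gamma_n\ge1$. Let $T$ be a tree as in the definition of $e_n$, let $S\subseteq T$ be nonempty, and let $f:S\to\ell_2$ be $1$-Lipschitz. Say that a vertex has *rank* $k$ if it is $n-k$ edges from the root. Let $S_v$ be the set of points of $S$ in the subtree of $v$, including $v$ itself if $v\in S$. Working down from the root, we define $F$ so that
$$\|F(v)-f(s)\|^2\le2\gamma_k\,d(v,s)^2\qquad\text{for }v\text{ of rank }k\ge1\text{ and }s\in S_v,\tag{5.3}$$
$$\|F(v)-F(w)\|^2\le2C\,d(v,w)^2\qquad\text{for every edge }vw.\tag{5.4}$$
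Note that (5.3) forces $F(v)=f(v)$ when $v\in S$.

For any vertex $w$ and any probability vector $(\theta_s)$ on $S_w$, put $\rho^2=\sum_s\theta_sd(w,s)^2$. Since $\|f(s)-f(s')\|\le d(w,s)+d(w,s')$, we have
$$\tfrac12\sum_{s,s'}\theta_s\theta_{s'}\|f(s)-f(s')\|^2\le2\rho^2 .\tag{5.5}$$
As $\gamma_n\ge1$, this and (5.1) provide a value of $F$ at the root satisfying (5.3).

Now let $F(v)$ be defined, and let $w$ be a child of $v$ of rank $k$. If $S_w$ is empty, put $F(w)=F(v)$. If $k=0$ and $w\in S$, put $F(w)=f(w)$; then (5.4) follows from (5.3) because $\gamma_1=C$.

In the remaining case $k\ge1$. Put $a=d(v,w)$. We need a point common to the ball about $F(v)$ of radius $\sqrt{2C}\,a$ and the balls about $f(s)$ of radius $\sqrt{2\gamma_k}\,d(w,s)$ for $s\in S_w$. Give these balls the weights $1-\lambda$ and $\lambda\theta_s$. Since $d(v,s)=a+d(w,s)$, it follows from (5.3), (5.5) and Minkowski's inequality that the left-hand side of (5.1) is at most
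$$2\gamma_{k+1}\lambda(1-\lambda)(a+\rho)^2+2\lambda^2\rho^2 .$$
The right-hand side equals $2(1-\lambda)Ca^2+2\lambda\gamma_k\rho^2$. By continuity it is enough to show for $0<\lambda<1$ that
$$\gamma_{k+1}\lambda(1-\lambda)(a+\rho)^2\le(1-\lambda)Ca^2+\lambda(\gamma_k-\lambda)\rho^2 .\tag{5.6}$$

Put $\mu=\gamma_k-\lambda>0$. The Cauchy–Schwarz inequality gives
$$\lambda(1-\lambda)(a+\rho)^2\le\Big(\frac\lambda C+\frac{1-\lambda}\mu\Big)\big((1-\lambda)Ca^2+\lambda\mu\rho^2\big),$$
and the inequality of arithmetic and geometric means gives
$$\frac\lambda C+\frac{1-\lambda}\mu=1+\frac{\gamma_k}C-\frac\mu C-\frac{\gamma_k-1}\mu\le1+\frac{\gamma_k}C-2\sqrt{\frac{\gamma_k-1}C}=\frac1{\gamma_{k+1}} .$$
This proves (5.6). Thus $F$ extends $f$, and summing along paths in (5.4) shows that $e_n^2\le2C$.

**2.** *The constant solution.* Put $\alpha=\sqrt C$. By the identity
$$(1+\beta^2)\big(1+(\alpha-\beta)^2\big)=\alpha^2+(\beta^2-\alpha\beta+1)^2,$$
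the number $1+\beta^2$, with $\beta\ge0$, is a fixed point of the recursion exactly when $\beta^2-\alpha\beta+1=0$. If $C\ge4$, this equation has a root $\beta\in(0,1]$. The right-hand side of the recursion increases with $\gamma_k$ on $[1,C]$, and $\gamma_1=C\ge1+\beta^2$. Hence $\gamma_k\ge1+\beta^2$ for all $k$. Taking $C=4$ in step 1, we find that $e(T)\le2\sqrt2$ for every finite tree.

For an infinite tree, fix $s_0\in S$ and extend $f$ from $S\cap Y$ to each finite subtree $Y$ containing $s_0$. The values at a given vertex stay in a fixed ball, which is weakly compact. By Tychonoff's theorem a subnet of these extensions converges weakly at every vertex. The limit extends $f$, and it is $2\sqrt2$-Lipschitz by weak lower semicontinuity of the norm.

**3.** *Lower bound.* Return to the tree $T_{n,B}$ with its set of leaves $S$. Let $(\epsilon_v)$ be orthonormal vectors indexed by the vertices, and let $s_k$ be the ancestor of the leaf $s$ at level $k$, with $s_0=s$. The map
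$$f(s)=\sum_{k=0}^{n-1}\sqrt{2(y_{k+1}^2-y_k^2)}\;\epsilon_{s_k}$$
is an isometry of $S$ into $\ell_2$, since two leaves that meet at level $k$ have images at distance $2y_k$.

Let $F$ be a $\Lambda$-Lipschitz extension of $f$. Lemma 4 with $M_2(\ell_2)=1$ gives
$$\mathsf E[d(Z_0,Z_\sigma)^2;\,Z_0\in S]\le\mathsf E\|F(Z_1)-F(Z_0)\|^2\le\Lambda^2\,\mathsf E\,d(Z_0,Z_1)^2 .$$
Using (4.6) and letting $B\to\infty$, we obtain
$$e_n^2\ge2Q\tag{5.7}$$
for every choice of the $y_k$ and $r_k$. Step 4 in the proof of Theorem 5 now yields $\sup_Te(T)=2\sqrt2$. Also $Q=1$ when $n=1$, so that $e_n^2\ge e_1^2\ge2$.

**4.** *Minimality.* Suppose that $C\ge1$ and that the solution to (5.2) first falls below $1$ at an index $j\le n$. By step 2 we have $C<4$. Define
$$J_k=\frac{R_k}{y_k^2}\sum_{i=1}^k\Big(C\,\frac{(y_i-y_{i-1})^2}{r_i}-\frac{y_i^2-y_{i-1}^2}{R_i}\Big).$$
Then $J_1=\gamma_1-1$. The ratios $\eta=y_k/y_{k+1}$ and $q=R_k/R_{k+1}$ can be chosen freely in $(0,1)$, and
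$$J_{k+1}=J_k\frac{\eta^2}q+C\,\frac{(1-\eta)^2}{1-q}+\eta^2-1 .$$

Assume that $J_k=\gamma_k-1=\beta^2$ with $\beta\ge0$, and put $\beta'=\alpha-\beta>0$. The infimum of $J_{k+1}$ over $q$ is $(\alpha-\beta'\eta)^2+\eta^2-1$, and it is attained if $\beta>0$. This expression is smallest at $\eta=\alpha\beta'/(1+\beta'^2)$, which lies in $(0,1)$ because $\beta\beta'\le C/4<1$. Its value there is
$$\frac C{1+\beta'^2}-1=\gamma_{k+1}-1 .$$
If $\beta=0$, then $\gamma_{k+1}<1$, so this can happen only at the last step. We may therefore choose the ratios so that $J_k=\gamma_k-1$ for $k<j$ and $J_j<0$. The last inequality says that $Q>C$ for the tree of depth $j$. By (5.7) we get $e_n^2\ge e_j^2>2C$.

Together with step 1, this shows that the set of $C\ge1$ for which $\gamma_1,\dots,\gamma_n\ge1$ is exactly $[e_n^2/2,\infty)$. Hence $e_n=\sqrt{2C_n}$.

Finally, for $C=1$, $4/3$ and $25/16$ the solution to (5.2) begins with $(1)$, $(4/3,\,1)$ and $(25/16,\,5/4,\,1)$, respectively. In these cases, with $n=1,2,3$, the construction above gives $J_n=0$, that is, $Q=C$. Step 1 and (5.7) then give $e_n^2=2C$, which yields the three stated values. $\square$
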